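\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ho}{\hat{\mathfrak{o}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Tr}{Tr}
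\DeclareMathOperator{\meas}{meas}

\title[Generalised quadratic forms via Weyl differencing]{Generalised quadratic forms over number fields via Weyl differencing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotic formulae of Browning, Pierce and Schindler for generalised quadratic forms $Q(X_1,\dots,X_n)+R(X_1^\tau,\dots,X_m^\tau)$ over a number field. It uses only the classical circle method, and it applies whenever $Q$ is non-singular and $n\geq m+4\geq 5$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a number field of degree $d\geq 2$, with ring of integers $\fo$. By work of Skinner \cite{skinner}, the circle method counts the zeros of a non-singular quadratic form over $K$ as soon as there are five variables, however large $d$ may be. Browning, Pierce and Schindler \cite{BPS} asked what happens when Galois conjugates of the variables may also appear, and called the resulting expressions \emph{generalised quadratic forms}. Their asymptotic formulae concern the forms
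\begin{equation}\label{eq:F}
F(X_1,\dots,X_n)=Q(X_1,\dots,X_n)+R(X_1^\tau,\dots,X_m^\tau),
\end{equation}
where $1\leq m\leq n$, where $Q$ and $R$ are quadratic forms over $\fo$, and where $\tau$ is a non-trivial automorphism of $K$. Our aim is to recover all of these formulae by an elementary argument. In \cite{BPS} the field is totally real and Galois, but we shall need neither property.

Fix a $\ZZ$-basis $\omega_1,\dots,\omega_d$ of $\fo$ and put $V=K\otimes_\QQ\RR$. We identify $\bx\in V^n$ with its coordinate vector $\bu\in\RR^{nd}$. Then
\[
F(\bx)=\omega_1Q_1(\bu)+\dots+\omega_dQ_d(\bu)
\]
for quadratic forms $Q_1,\dots,Q_d$ over $\ZZ$. Following \cite{BPS}, we call these the \emph{descended system}. For $N=\sum_i\omega_iN_i\in\fo$, the polynomials $Q_i-N_i$ make up the \emph{shifted descended system}. A zero of either system is \emph{non-singular} if the Jacobian matrix has rank $d$ there.

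Let $W:V^n\to\RR_{\geq0}$ be a Lipschitz function of compact support. We study
\[
N_W(F,N;P)=\sum_{\substack{\bx\in\fo^n\\ F(\bx)=N}}W(\bx/P)
\]
as $P\to\infty$, under the following hypothesis.

\begin{assumption}\label{ass}
The form $Q$ is non-singular, and the descended system has a non-singular real zero $\boldsymbol{\xi}$ with $W(\boldsymbol{\xi})>0$.
\end{assumption}

The weight in \cite[\S4.2]{BPS} is a bump function centred on a non-singular real zero, and so it meets our requirements. (We follow the numbering in the arXiv version of \cite{BPS}.) Implied constants may depend on $K$, $F$, $N$ and $W$.

\subsection{Homogeneous setting}

Let $\bA$ and $\bB$ be the Hessian matrices of $Q$ and $R$, both regarded as forms in $n$ variables. The main result of \cite{BPS} for $N=0$ is their Theorem~1.4, which gives an asymptotic formula when
\begin{equation}\label{eq:range}
n>3m+4-4m/d.
\end{equation}
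It assumes that $Q$ and $R$ are non-singular and that the descended system has codimension $d$. It also assumes, for each embedding $\rho:K\to\RR$, that the pencil $\rho(\bA)+t\,\rho\tau^{-1}(\bB)$ has rank at least $n-1$ for all real $t$, and that its determinant has degree at least $m-1$ in $t$. Their Theorem~1.3 allows $n\geq6$ when $m=1$ and these determinants are constant. We shall prove the following result.

\begin{theorem}\label{t:hom}
Let $F$ be given by \eqref{eq:F}, with $n\geq m+5$, and let Assumption~\ref{ass} hold. Suppose that the descended system has a non-singular zero over $\ZZ_p$ for each prime $p$. Then, for some $c>0$ and $\Delta>0$,
\[
N_W(F,0;P)=cP^{(n-2)d}+O(P^{(n-2)d-\Delta}).
\]
\end{theorem}

Since $d\geq2$, the inequality \eqref{eq:range} implies that $n\geq m+5$. Thus Theorem~\ref{t:hom} contains both \cite[Theorem~1.3]{BPS} and \cite[Theorem~1.4]{BPS}.

The range $n\geq m+5$ was anticipated in a remark after \cite[Theorem~1.4]{BPS}. There it is suggested that one could sum trivially over the first $m$ variables and apply Skinner's method to the others, provided that $Q(0,\dots,0,X_{m+1},\dots,X_n)$ has rank at least $5$. This suggestion is our starting point, but the rank condition has to be removed. It fails, for instance, for the example $2X_1X_2+a(X_1^\tau)^2+\tilde Q(X_3,\dots,X_6)$ that is covered by \cite[Theorem~1.3]{BPS}.

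One might hope instead to apply a general result over $\QQ$ to the descended system. For smooth complete intersections, Rydin Myerson \cite{myerson} would require $n\geq9$, and the recent work of Kim and Yeon \cite{KY}, based on homogeneous dynamics, would require only $n\geq5$. However, the systems considered here are never smooth. Over $\CC$ they are equivalent to the equations
\[
Q^{\rho}(\bx^{(\rho)})+R^{\rho}(x_1^{(\rho\tau)},\dots,x_m^{(\rho\tau)})=0\qquad(\rho:K\to\CC),
\]
in $d$ independent vectors $\bx^{(\rho)}\in\CC^n$. To obtain a singular point, let one $\bx^{(\rho)}$ be a non-trivial zero of $Q^\rho$ whose first $m$ entries vanish, and set the other vectors equal to zero.

\subsection{Inhomogeneous setting}

When $N\neq0$ and $Q,R$ are non-singular and diagonal, \cite[Theorem~1.5]{BPS} reaches $n\geq m+4$ by exploiting cancellation in Kloosterman and Sali\'e sums. One further averaging step lets us reach the same range without these sums.

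\begin{theorem}\label{t:inhom}
Let $F$ be given by \eqref{eq:F}, with $n\geq m+4$, and let Assumption~\ref{ass} hold. Let $N\in\fo$, and suppose that the shifted descended system has a non-singular zero over $\ZZ_p$ for each prime $p$. Then, for some $c>0$ and $\Delta>0$,
\begin{equation}\label{eq:asymp}
N_W(F,N;P)=cP^{(n-2)d}+O(P^{(n-2)d-\Delta}).
\end{equation}
\end{theorem}

Here the forms need not be diagonal and $N$ may vanish. Hence this result contains \cite[Theorem~1.5]{BPS}. It also contains Theorem~\ref{t:hom}, which we have stated separately because its proof is shorter. We make no attempt to obtain a good value of $\Delta$.

\subsection{Remarks on the proof}

The proofs in \cite{BPS} use the smooth $\delta$-function of Browning and Vishe \cite{BV} and Poisson summation. They lead to complete exponential sums modulo ideals, and to oscillatory integrals that are governed by the eigenvalues of the pencils above. We shall not need to estimate either of these directly.

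Instead we apply Weyl differencing once, in all $n$ variables. If two shifts agree in their first $m$ entries, then $R$ does not see their difference. Counting such differences is a problem that is linear over $K$, and inverting $\bA$ splits it into $n-m$ problems in one variable. Each of these is settled by a packing argument, in terms of a height $H(\alpha)$ that measures how well the frequency $\alpha$ is approximated by elements of $K$. The outcome is that the exponential sum is $O(P^{nd}H(\alpha)^{-(n-m)d/2})$. Since the set on which $H(\alpha)\leq X$ has measure $O(X^{2d}P^{-2d})$, this disposes of the minor arcs when $n-m>4$. When $n-m=4$ any further power saving is enough, and we extract one from a single integer coordinate of $x_1$.

Several ingredients are borrowed. Lemma~\ref{lem:weyl} is the differencing argument of Davenport \cite{davenport} and Birch \cite{birch}. Approximation with denominators in $\fo$ goes back to Siegel \cite{siegel}, and it is central to Skinner's work \cite{skinner}. Lemma~\ref{lem:count} takes the place of Davenport's shrinking lemma. Our height is a very simple instance of the lattice heights by which theta sums are controlled in \cite{BGHM,KY}. As in \cite{birch,myerson,KY}, the estimate that handles the minor arcs also gives the convergence of the singular series and integral, and we view the latter as a limit of volumes in the manner of Schmidt \cite{schmidt}. No result from these papers, or from \cite{BPS}, is assumed.

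The height is studied in \S\ref{s:approx}. In \S\ref{s:circle} we bound the exponential sum and reduce both theorems to a minor arc estimate. This estimate is proved for $n\geq m+5$ in \S\ref{s:hom}, and for $n\geq m+4$ in \S\ref{s:inhom}.

\section{Approximation in number fields}\label{s:approx}

\subsection{Notation}

The trace $\Tr$, the automorphism $\tau$ and the embeddings $\rho:K\to\CC$ extend $\RR$-linearly to $V$. We give $V$ the norm $|v|=\max_\rho|\rho(v)|$, and powers of $V$ the maximum norm. Then $|vv'|\leq|v||v'|$. If $q\in\fo$ is non-zero, then $\prod_\rho|\rho(q)|\geq1$, whence
\begin{equation}\label{eq:q}
|q|\geq1\quad\text{and}\quad|q^{-1}|\leq|q|^{d-1}.
\end{equation}
Let $\ho=\{a\in K:\Tr(a\fo)\subset\ZZ\}$ be the lattice dual to $\fo$. It is an $\fo$-module, and its own dual is $\fo$. Put $\TT=V/\ho$. We scale Lebesgue measure on $V$ so that $\TT$ has measure $1$, while on $V^n$ we use $\mathrm{d}\bx=\mathrm{d}\bu$.

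Write $\|\alpha\|=\min_{a\in\ho}|\alpha-a|$. For a real number or real vector $\theta$, write $\langle\theta\rangle$ for the distance to the nearest integer point in the maximum norm. The numbers $\Tr(\omega_j\alpha)$ are the coordinates of $\alpha$ in a basis of $\ho$, so that
\begin{equation}\label{eq:dual}
\|\alpha\|\ll\max_{1\leq j\leq d}\langle\Tr(\omega_j\alpha)\rangle.
\end{equation}

\subsection{The height of a frequency}

For $P\geq1$ and $\alpha\in\TT$ we define
\[
H(\alpha)=\min_{0\neq q\in\fo}\max\{|q|,\,P^2\|q\alpha\|\}.
\]

\begin{lemma}\label{lem:meas}
We have $1\leq H(\alpha)\ll P$. Moreover, for any $X\geq1$,
\[
\meas\{\alpha\in\TT:H(\alpha)\leq X\}\ll X^{2d}P^{-2d}.
\]
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{eq:q}. Cover $\TT$ by $O(P^d)$ sets of diameter at most $1/P$. By the pigeonhole principle there are distinct $q_1,q_2\in\fo$ of size $O(P)$ such that $q_1\alpha$ and $q_2\alpha$ lie in the same set. Taking $q=q_1-q_2$ gives $H(\alpha)\ll P$.

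Next, we have
\begin{equation}\label{eq:union}
\{\alpha:H(\alpha)\leq X\}=\bigcup_{0<|q|\leq X}E_q,\qquad E_q=\{\alpha\in\TT:\|q\alpha\|\leq X/P^2\}.
\end{equation}
Multiplication by $q$ is a surjective endomorphism of the compact group $\TT$, and so it preserves the measure. Therefore
\begin{equation}\label{eq:Eq}
\meas E_q\ll(X/P^2)^d.
\end{equation}
There are $O(X^d)$ values of $q$, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:count}
For any fixed $C\geq1$ we have
\[
\#\{h\in\fo:|h|\leq CP,\ \|h\alpha\|\leq C/P\}\ll_C(P/H(\alpha))^d.
\]
\end{lemma}

\begin{proof}
Lift $\alpha$ to $V$ and put $H=H(\alpha)$. Choose $0\neq q\in\fo$ and $a\in\ho$ with $|q|\leq H$ and $|q\alpha-a|\leq H/P^2$. For each $h$ to be counted, choose $b\in\ho$ with $|h\alpha-b|\leq C/P$. Then
\[
|qb-ah|=|h(q\alpha-a)-q(h\alpha-b)|\leq2CH/P\ll_C1.
\]
Hence $qb-ah\in\ho$ takes $O_C(1)$ values, and it suffices to count the $h$ that give one such value.

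Attach to each of them the point $(h,P^2(h\alpha-b))\in V^2$, which has norm at most $CP$. By the definition of $H$, any two of these points are at least $H$ apart. If $(h_0,b_0)$ is the difference of two of our pairs $(h,b)$, then $qb_0=ah_0$, and so
\[
(h_0,P^2(h_0\alpha-b_0))=(h_0/q)\cdot(q,P^2(q\alpha-a)).
\]
Thus all the points lie in one translate of $V\cdot(q,P^2(q\alpha-a))$, which is a real vector space of dimension $d$. On comparing $d$-dimensional volumes, we see that there are at most $(1+4CP/H)^d\ll_C(P/H)^d$ of them.
\end{proof}

\section{The circle method}\label{s:circle}

From now on $F$ is given by \eqref{eq:F}, Assumption~\ref{ass} holds, and $N\in\fo$ is such that the shifted descended system has a non-singular zero over every $\ZZ_p$. We pass to smooth weights in \S\ref{s:weight}, estimate the exponential sum in \S\ref{s:sum}, and treat the major arcs in \S\ref{s:major}.

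\subsection{Smoothing the weight $W$}\label{s:weight}

Fix a ball containing every point within distance $2$ of the support of $W$. We call $w:V^n\to\RR$ \emph{normalised} if it is smooth and supported in this ball, and if its partial derivatives of orders $0,\dots,nd+1$ have modulus at most $1$. Put $\mathcal{N}(w)=P^{-(n-2)d}N_w(F,N;P)$. We claim that \eqref{eq:asymp} will follow once we find $\Delta>0$ such that
\begin{equation}\label{eq:smooth}
\mathcal{N}(w)=c(w)+O(P^{-\Delta}),
\end{equation}
uniformly for normalised $w$, with $c(w)>0$ whenever $w\geq0$ and $w(\boldsymbol{\xi})>0$.

To see this, let $0<\eta\leq1$ and let $W_\eta$ be the convolution of $W$ with a standard mollifier supported in $|\bx|\leq\eta$. Then $W_\eta$ is a normalised weight multiplied by a scalar of size $O(\eta^{-nd-1})$. Since $W$ is Lipschitz, we also have $|W-W_\eta|\ll\eta w_0$ for a fixed normalised $w_0\geq0$. Hence \eqref{eq:smooth} gives
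\[
\mathcal{N}(W)=c_\eta+O(\eta+\eta^{-nd-1}P^{-\Delta}),
\]
with $c_\eta$ independent of $P$. Letting $P\to\infty$ shows that $c_\eta-c_{\eta'}\ll\eta+\eta'$, so that $c_\eta=c+O(\eta)$ for some constant $c$. The choice $\eta=P^{-\Delta/(nd+2)}$ now yields \eqref{eq:asymp}, with a smaller $\Delta$. Finally, $c\geq c(w)>0$ for any normalised $w$ with $0\leq w\leq W$ and $w(\boldsymbol{\xi})>0$.

In the rest of the paper $w$ is normalised, and all estimates are uniform in $w$.

\subsection{The exponential sum}\label{s:sum}

Let $\psi(v)=\exp(2\pi i\Tr v)$. By orthogonality,
\[
N_w(F,N;P)=\int_\TT S(\alpha)\dd\alpha,\qquad S(\alpha)=\sum_{\bx\in\fo^n}w(\bx/P)\,\psi\big(\alpha(F(\bx)-N)\big).
\]
The polar form of $F$ is the $\RR$-bilinear map
\begin{equation}\label{eq:polar}
\Phi(\bx,\bh)=F(\bx+\bh)-F(\bx)-F(\bh)=\bx^t\bA\bh+(\bx^\tau)^t\bB\bh^\tau.
\end{equation}
Its second term depends on $\bh$ only through $\bh'=(h_1,\dots,h_m)$. Let $\be_1,\dots,\be_{nd}$ be our $\ZZ$-basis of $\fo^n$, and put
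\[
\theta(\bh)=\big(\Tr(\alpha\Phi(\be_j,\bh))\big)_{1\leq j\leq nd},\qquad
\cL(\alpha)=\{\bh\in\fo^n:|\bh|\leq P,\ \langle\theta(\bh)\rangle\leq1/P\}.
\]
By linearity, for any fixed $\bx\in\fo^n$ we have
\begin{equation}\label{eq:test}
\langle\Tr(\alpha\Phi(\bx,\bh))\rangle\ll_{\bx}1/P\quad\text{for all }\bh\in\cL(\alpha).
\end{equation}

\begin{lemma}\label{lem:weyl}
We have $|S(\alpha)|^2\ll P^{nd}\,\#\cL(\alpha)$.
\end{lemma}

\begin{proof}
Expanding the square gives
\[
|S(\alpha)|^2\leq\sum_{|\bh|\ll P}\Big|\sum_{\bx\in\fo^n}w\Big(\frac{\bx+\bh}{P}\Big)w\Big(\frac{\bx}{P}\Big)\psi(\alpha\Phi(\bx,\bh))\Big|.
\]
The phase in the inner sum is linear in the coordinates of $\bx$, with coefficient vector $\theta(\bh)$. We sum by parts $nd+1$ times in a coordinate for which $\langle\theta_j(\bh)\rangle$ is largest. Together with the trivial bound, this shows that the inner sum is
\[
\ll P^{nd}(1+P\langle\theta(\bh)\rangle)^{-nd-1}.
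\]
Split the range of $\bh$ into $O(1)$ sets of diameter at most $P$. Subdivide each set according to the value of $\bz=\lfloor P\theta(\bh)\rfloor\in\ZZ^{nd}$, where $\theta(\bh)$ is reduced to $[-\frac12,\frac12)^{nd}$. Two vectors in the same class differ by an element of $\cL(\alpha)$, so each class has at most $\#\cL(\alpha)$ members. The lemma follows, since $\sum_{\bz}(1+|\bz|)^{-nd-1}$ converges.
\end{proof}

Let $\cL'(\alpha)=\{\bh':\bh\in\cL(\alpha)\}$ and put $\mu(\alpha)=P^{-md}\,\#\cL'(\alpha)$. Trivially $\mu(\alpha)\ll1$. Let $\kappa=\det\bA\neq0$, and let $\bv_1,\dots,\bv_n\in\fo^n$ be the columns of the adjugate of $\bA$, so that
\begin{equation}\label{eq:adj}
\bv_i^t\bA\bh=\kappa h_i.
\end{equation}
The next result is the heart of the argument.

\begin{lemma}\label{lem:key}
We have $S(\alpha)\ll P^{nd}H(\alpha)^{-(n-m)d/2}\mu(\alpha)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\bg$ be the difference of two elements of $\cL(\alpha)$ with the same image in $\cL'(\alpha)$. Then $\bg'=\mathbf{0}$, so that \eqref{eq:polar} and \eqref{eq:adj} give $\Phi(\omega_j\bv_i,\bg)=\omega_j\kappa g_i$. It follows from \eqref{eq:test} and \eqref{eq:dual} that
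\[
\|\kappa g_i\alpha\|\ll1/P\qquad(m<i\leq n).
\]
Since $|\kappa g_i|\ll P$, Lemma~\ref{lem:count} leaves $O((P/H(\alpha))^d)$ possibilities for each of these $g_i$. Hence
\[
\#\cL(\alpha)\ll(P/H(\alpha))^{(n-m)d}\,\#\cL'(\alpha)=P^{nd}H(\alpha)^{-(n-m)d}\mu(\alpha),
\]
and we conclude by Lemma~\ref{lem:weyl}.
\end{proof}

\subsection{Contribution from the major arcs}\label{s:major}

In \S\ref{s:hom} and \S\ref{s:inhom} we shall find $\delta>0$ such that
\begin{equation}\label{eq:goal}
\int_{H(\alpha)>X}|S(\alpha)|\dd\alpha\ll P^{(n-2)d}X^{-\delta},
\end{equation}
for all $P,X\geq1$ and all normalised $w$. The next two lemmas show that nothing more is required.

Let $\Gamma=K/\ho$ be the torsion subgroup of $\TT$. For $\gamma\in\Gamma$ and $\beta\in V$, put
\[
S_\gamma=k^{-nd}\sum_{\bx\in(\fo/k\fo)^n}\psi\big(\gamma(F(\bx)-N)\big),\qquad
I(\beta)=\int_{V^n}w(\bx)\psi(\beta F(\bx))\dd\bx.
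\]
Here $k$ is any positive integer with $k\gamma=0$, the choice being immaterial.

\begin{lemma}\label{lem:major}
Assume \eqref{eq:goal}. Then $\mathfrak{S}=\sum_{\gamma\in\Gamma}S_\gamma$ and $\mathfrak{J}=\int_VI(\beta)\dd\beta$ converge absolutely, and \eqref{eq:smooth} holds with $c(w)=\mathfrak{S}\mathfrak{J}$.
\end{lemma}

\begin{proof}
Give $\Gamma\times V$ the product of counting measure and $\mathrm{d}\beta$. For $Z\geq1$, let $\Omega(Z)$ be the set of pairs $(\gamma,\beta)$ such that $\gamma$ has order at most $Z$ and $|\beta|\leq Z$. It has measure $O(Z^{2d+1})$. Let $\mathfrak{M}(Z)\subset\TT$ be its image under $(\gamma,\beta)\mapsto\gamma+\beta/P^2$. We suppose that $P$ is large and $Z\leq P^{1/2}$. This map is then injective on $\Omega(Z)$, because distinct $\gamma,\gamma'$ of order at most $Z$ satisfy $\|\gamma-\gamma'\|\gg Z^{-2}$.

Put $X=Z^{1/d}$ and suppose that $H(\alpha)\leq X$. Then $|q\alpha-a|\leq X/P^2$ for some $a\in\ho$ and $0<|q|\leq X$. The order of $a/q$ in $\Gamma$ is at most $|N_{K/\QQ}(q)|\leq Z$, and \eqref{eq:q} gives $|\alpha-a/q|\leq Z/P^2$. Thus $\alpha\in\mathfrak{M}(Z)$, and so \eqref{eq:goal} yields
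\begin{equation}\label{eq:minor}
\int_{\TT\setminus\mathfrak{M}(Z)}|S(\alpha)|\dd\alpha\ll P^{(n-2)d}Z^{-\delta/d}.
\end{equation}

Now let $(\gamma,\beta)\in\Omega(Z)$, and split $S(\gamma+\beta/P^2)$ into residue classes modulo the order of $\gamma$. Each class gives a Riemann sum of mesh $O(Z/P)$ for the function $w(\bx)\psi(\beta F(\bx))$, whose Lipschitz constant is $O(Z)$. Since $\psi(-\beta N/P^2)=1+O(Z/P^2)$, we obtain
\begin{equation}\label{eq:riemann}
P^{-nd}S(\gamma+\beta/P^2)=S_\gamma I(\beta)+O(Z^2/P).
\end{equation}

Fix $Z'>Z$. For large $P$, the set $\Omega(Z')\setminus\Omega(Z)$ maps injectively into $\TT\setminus\mathfrak{M}(Z)$, with $\mathrm{d}\alpha=P^{-2d}\mathrm{d}\beta$. We insert \eqref{eq:riemann}, with $Z'$ in place of $Z$, into \eqref{eq:minor}. Letting $P\to\infty$ and then $Z'\to\infty$, we find that
\begin{equation}\label{eq:tail}
\int_{(\Gamma\times V)\setminus\Omega(Z)}|S_\gamma I(\beta)|\ll Z^{-\delta/d}
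\end{equation}
for every $Z\geq1$. In particular $S_\gamma I(\beta)$ is integrable on $\Gamma\times V$. As $S_0=1$, the integral $\mathfrak{J}$ converges absolutely. So does $\mathfrak{S}$, as we see by choosing $w$ with $I(0)\neq0$. Finally, \eqref{eq:minor}, \eqref{eq:riemann} and \eqref{eq:tail} combine to give
\[
\mathcal{N}(w)=\mathfrak{S}\mathfrak{J}+O(Z^{2d+3}P^{-1}+Z^{-\delta/d}),
\]
and we take $Z=P^{1/(2d+4)}$.
\end{proof}

\begin{lemma}\label{lem:positive}
Assume \eqref{eq:goal}. Then $\mathfrak{S}>0$. If $w\geq0$ and $w(\boldsymbol{\xi})>0$, then $\mathfrak{J}>0$.
\end{lemma}

\begin{proof}
By orthogonality,
\[
\sigma(k):=\sum_{k\gamma=0}S_\gamma=k^{-(n-1)d}\,\#\{\bx\in(\fo/k\fo)^n:F(\bx)\equiv N\bmod k\fo\},
\]
which is multiplicative in $k$ by the Chinese remainder theorem. The absolute convergence of $\mathfrak{S}$ shows that $\sigma_p=\lim_{j\to\infty}\sigma(p^j)$ exists, that $\sum_p|\sigma_p-1|<\infty$, and that $\mathfrak{S}=\prod_p\sigma_p$. Next, $I$ is the Fourier transform of the image of the measure $w\dd\bu$ under $(Q_1,\dots,Q_d)$. Since $I$ is integrable, this image has a continuous density, whose value at the origin is $\mathfrak{J}$. Therefore
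\begin{align*}
\sigma_p&=\lim_{j\to\infty}p^{jd}\meas\{\bu\in\ZZ_p^{nd}:\max_i|Q_i(\bu)-N_i|_p\leq p^{-j}\},\\
\mathfrak{J}&=\lim_{t\to0^+}(2t)^{-d}\int_{\max_i|Q_i(\bu)|\leq t}w(\bu)\dd\bu.
\end{align*}
Near a non-singular zero, whether $p$-adic or real, the inverse function theorem allows us to take the $d$ polynomials as part of a system of local coordinates. Such a neighbourhood contributes $\gg_p p^{-jd}$ to the measure in the first line, and $\gg_w t^d$ to the integral in the second. Hence all the limits are positive.
\end{proof}

\section{Homogeneous case: proof of Theorem \ref{t:hom}}\label{s:hom}

It remains to establish \eqref{eq:goal}. We apply Lemma~\ref{lem:key} with the trivial bound $\mu(\alpha)\ll1$, followed by Lemma~\ref{lem:meas}. For any $Y\geq1$ this gives
\[
\int_{Y<H(\alpha)\leq2Y}|S(\alpha)|\dd\alpha\ll P^{nd}Y^{-(n-m)d/2}\cdot Y^{2d}P^{-2d}=P^{(n-2)d}Y^{-(n-m-4)d/2}.
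\]
If $n\geq m+5$, then summing over $Y=X,2X,4X,\dots$ proves \eqref{eq:goal} with $\delta=d/2$. Theorem~\ref{t:hom} follows. \qed

\medskip

So far we have used nothing about the second term in \eqref{eq:F}, except that it involves only the first $m$ variables. Theorem~\ref{t:hom} therefore remains true when this term is replaced by any generalised quadratic form over $\fo$ in $X_1,\dots,X_m$.

\section{Inhomogeneous case: proof of Theorem \ref{t:inhom}}\label{s:inhom}

When $n=m+4$ the exponent of $Y$ in \S\ref{s:hom} is zero. We shall gain a small power of $Y$ by showing that $\mu(\alpha)$ is small on average.

\begin{lemma}\label{lem:nu}
There exist a non-zero $r\in\fo$ and a constant $C\geq1$, depending only on $K$ and $F$, such that $\mu(\alpha)\ll\nu(\alpha)$, where
\[
\nu(\alpha)=P^{-1}\,\#\{t\in\ZZ:|t|\leq CP,\ \langle t\Tr(r\alpha)\rangle\leq C/P\}.
\]
\end{lemma}

\begin{proof}
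Since $m\geq1$, it follows from \eqref{eq:polar} and \eqref{eq:adj} that $\Phi(\bv_1,\bh)$ depends only on $\bh'$. At $\bh'=(\omega,0,\dots,0)$ it takes the value $\kappa\omega+\kappa'\omega^\tau$, for some fixed $\kappa'\in\fo$. This cannot vanish for all $\omega\in\fo$, for then $\omega=1$ would give $\kappa'=-\kappa\neq0$, and $\tau$ would be trivial. Choose $j$ such that $r=\kappa\omega_j+\kappa'\omega_j^\tau\neq0$.

There are $O(P^{md-1})$ ways to fix all the integer coordinates of $\bh'\in\cL'(\alpha)$ other than the coefficient of $\omega_j$ in $h_1$. Two elements of $\cL'(\alpha)$ that share these coordinates differ by $(t\omega_j,0,\dots,0)$, for an integer $t\ll P$. Taking $\bx=\bv_1$ in \eqref{eq:test} and subtracting, we get $\langle t\Tr(r\alpha)\rangle\ll1/P$. Hence $\#\cL'(\alpha)\ll P^{md}\nu(\alpha)$ if $C$ is large enough.
\end{proof}

\begin{lemma}\label{lem:average}
For $1\leq X\ll P$ we have
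\[
\int_{H(\alpha)\leq X}\nu(\alpha)\dd\alpha\ll X^{2d-1/2}P^{-2d}.
\]
\end{lemma}

\begin{proof}
We integrate over each set $E_q$ in \eqref{eq:union} separately. This set is invariant under translation by the finite group $q^{-1}\ho/\ho$. The image of this group under $\gamma\mapsto\Tr(r\gamma)\in\RR/\ZZ$ is $k^{-1}\ZZ/\ZZ$, for some positive integer $k=k(q)$.

Fix $\alpha$ and $t$. As $\gamma$ runs over the group, $t\Tr(r(\alpha+\gamma))$ is uniformly distributed on $k/\gcd(k,t)$ equally spaced points of $\RR/\ZZ$. The proportion of these that lie within $C/P$ of zero is at most $2C/P+\gcd(k,t)/k$. Hence the mean of $\nu(\alpha+\gamma)$ over $\gamma$ is
\[
\ll\frac1P+\frac1{Pk}\sum_{1\leq t\leq CP}\gcd(k,t)\ll\frac1P+\frac1k\sum_{e\mid k}1\ll\frac1P+\frac1{\sqrt k}.
\]
By \eqref{eq:Eq} and translation invariance, it follows that
\begin{equation}\label{eq:sumq}
\int_{H(\alpha)\leq X}\nu(\alpha)\dd\alpha\ll\Big(\frac X{P^2}\Big)^d\sum_{0<|q|\leq X}\Big(\frac1P+\frac1{\sqrt{k(q)}}\Big).
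\end{equation}

The definition of $k$ gives $\Tr(krq^{-1}\ho)\subset\ZZ$, so that $kr/q$ is a non-zero element of $\fo$. Thus $|kr/q|\geq1$, which implies that $k\gg1+|\rho(q)|$ for some embedding $\rho$. Therefore
\[
\sum_{0<|q|\leq X}k(q)^{-1/2}\ll\sum_\rho\sum_{|q|\leq X}(1+|\rho(q)|)^{-1/2}\ll X^{d-1/2}.
\]
For the last step, fix all but the first coordinate of $q$. Then $\rho(q)$ runs through $O(X)$ terms of an arithmetic progression with difference $\rho(\omega_1)\neq0$, and these contribute $O(X^{1/2})$. The terms $1/P$ in \eqref{eq:sumq} sum to $O(X^d/P)=O(X^{d-1})$, and the lemma follows.
\end{proof}

We can now prove \eqref{eq:goal} for $n\geq m+4$. Let $Y\geq1$. By Lemma~\ref{lem:meas}, the region $Y<H(\alpha)\leq2Y$ is empty unless $Y\ll P$. In the latter case we use Lemmas~\ref{lem:key} and~\ref{lem:nu}, then the Cauchy--Schwarz inequality, and then Lemmas~\ref{lem:meas} and~\ref{lem:average}. This gives
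\begin{align*}
\int_{Y<H(\alpha)\leq2Y}|S(\alpha)|\dd\alpha
&\ll P^{nd}Y^{-2d}\int_{H(\alpha)\leq2Y}\nu(\alpha)^{1/2}\dd\alpha\\
&\ll P^{nd}Y^{-2d}\big(Y^{2d}P^{-2d}\big)^{1/2}\big(Y^{2d-1/2}P^{-2d}\big)^{1/2}\\
&=P^{(n-2)d}Y^{-1/4}.
\end{align*}
Summing over $Y=X,2X,4X,\dots$ yields \eqref{eq:goal} with $\delta=1/4$, and with it Theorem~\ref{t:inhom}. \qed

\end{document}
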